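# A short entropy proof of Bringmann's theorem on the Hartree Gibbs measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Bringmann's theorem on the defocusing Hartree Gibbs measure on $\mathbb T^3$, for all $0<\beta<3$. The theorem asserts convergence of the truncated measures, singularity with respect to the free field for small $\beta$, and domination by a randomly shifted free field. We derive all three conclusions from one entropy inequality. The proof also strengthens the last conclusion: the shift is bounded by a deterministic constant, and the $L^q$ estimate holds for every finite $q$.

## 1. The result

Give $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$ its normalized Lebesgue measure. We write $(\cdot,\cdot)$ for the $L^2$ pairing, $\langle n\rangle=(1+|n|^2)^{1/2}$, and $\mathcal C^s$ for the closure of the smooth functions in $B^s_{\infty,\infty}$. Let $\mathfrak g$ be the law of the Gaussian free field with covariance $(1-\Delta)^{-1}$.

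Fix $0<\beta<3$. As in [1], the potential $V$ is even, smooth away from $0$, bounded below by a positive constant, and equal to $c|x|^{\beta-3}$ near $0$. We absorb the coupling constant into $V$. Let $P_N$ be a Fourier multiplier whose symbol $\rho_N:\mathbb Z^3\to[0,1]$ is even, finitely supported, and equal to $1$ for $|n|\le N/4$. Put

$$
\mathcal V(f)=\tfrac14\int (V*f^2)f^2,\qquad
d\mu_N(\phi)=\mathcal Z_N^{-1}\exp\Big(-\mathcal V(P_N\phi)+\tfrac12(\Gamma P_N\phi,P_N\phi)\Big)\,d\mathfrak g(\phi).
$$

Here $\Gamma$ is the multiplier with symbol $\sum_k\big(\hat V(0)+2\hat V(n+k)\big)\rho_N(k)^2\langle k\rangle^{-2}$. This is the renormalization of [1, §2.2]. The additive constants used there cancel against $\mathcal Z_N$.

**Theorem.** *Let $\kappa>0$ and $\gamma=\min(\frac12+\beta,1)$.*

**(a)** *There are random fields $G,R_N$ on one probability space, with $G\sim\mathfrak g$ and $\|R_N\|_{\mathcal C^{\gamma-\kappa}}\le C_\kappa$ almost surely, such that $\nu_N=\operatorname{Law}(G+R_N)$ satisfies*

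$$
\mu_N(S)\le C_q\,\nu_N(S)^{1-1/q}
$$

*for all $N$, all $1<q<\infty$ and all Borel sets $S\subset\mathcal C^{-1/2-\kappa}$. Neither $R_N$ nor $C_q$ depends on $\kappa$. If $\beta>\frac12$, one can take $R_N=0$.*

**(b)** *The measures $\mu_N$ converge weakly on $\mathcal C^{-1/2-\kappa}$ to a probability measure $\mu_\infty$.*

**(c)** *If $\beta\le\frac12$, then $\mu_\infty\perp\mathfrak g$. If $\beta>\frac12$, then $\mu_\infty\ll\mathfrak g$.*

### Previous results

Bourgain [3] constructed the measure for sufficiently regular potentials. The main theorem of Bringmann's paper, [1, Theorem 1.1], consists of (b), singularity for $\beta<\frac12$, and a weaker form of (a). That form has *some* $q>1$ and the moment bound $\|R_N\|_{L^p_\omega\mathcal C^{\gamma-\kappa}}\le p^{k/2}$ for $p\ge2$. Our bound implies this one as soon as $2^{k/2}\ge C_\kappa$.

Independently, Oh, Okamoto and Tolomeo [4] proved (b) and (c) for Bessel potentials. The endpoint $\beta=\frac12$ and the convergence of the full sequence are due to them. They do not prove the $L^q$ estimate. Both papers build on Barashkov and Gubinelli [5, 6].

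For related models, singularity [7] and structured representations [8, 9] have since been obtained through singular stochastic PDEs. I know of no later simplification of [1, Theorem 1.1].

### What is new

The deterministic bound on $R_N$ and the full range of $q$ appear to be new. The main contribution is the proof, which makes the following replacements.

| Step | In [1] | Here |
|---|---|---|
| Cubic term | Visan's inequality and a trilinear frequency decomposition | Cauchy–Schwarz on a finite difference |
| Random operator | A four-parameter decomposition and translated Wick products | One sup-norm bound and one Hilbert–Schmidt bound |
| Reference measure | An auxiliary high-degree drift, non-explosion, a second variational problem, a Gronwall argument | A drift projected onto a bounded convex set |
| Convergence | Penalized Laplace transforms | Pinsker's inequality |
| Singularity | Almost sure asymptotics of the interaction and a third variational problem | The triangle inequality for drifts |

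We keep the scale-by-scale Brownian motion and the change of drift from [5], and the stochastic objects from [1, 4]. The use of Girsanov's theorem to build a reference measure comes from [6]. Comparing the variational problems at two cutoffs comes from [4]. For the use of the optimal drift as a coupling in field theory, see [10].

Our $\nu_N$ is not the explicit polynomial chaos of [1, Theorem 1.4], which Theorem 1.1 there does not require. The dynamical results announced in [1] belong to its sequel [2] and are not treated here.

We use no lemma from [1]–[10]. The inputs are textbook facts on Itô calculus, Wiener chaos [12] and Besov spaces [13], Pinsker's inequality, and Föllmer's entropy formula, which is stated in §4.

## 2. Notation and the cubic term

The Fourier transform of $|x|^{\beta-3}$ on $\mathbb R^3$ is a positive multiple of $|\xi|^{-\beta}$. Cutting off smoothly and integrating by parts gives $\hat V(n)=c'|n|^{-\beta}+O(|n|^{-4})$ with $c'>0$. We only use that

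$$
V\in L^1\text{ is even},\qquad \inf V>0,\qquad \hat V(n)\asymp|n|^{-\beta}\ \text{ for large }|n|. \tag{1}
$$

In particular, $\|f\|_2^4\lesssim\mathcal V(f)\lesssim\|f\|_4^4$. Fix

$$
\alpha=\min(\beta,\tfrac34),\qquad \theta=\min(\beta,\tfrac14),\qquad \delta=\theta/12 .
$$

Let $\mathcal N$ be the symmetric trilinear map with $\mathcal N(f):=\mathcal N(f,f,f)=(V*f^2)f$. Its symbol is

$$
v(k,l,m)=\tfrac13\big(\hat V(k+l)+\hat V(l+m)+\hat V(m+k)\big).
$$

**Lemma 1.** *For smooth $y$ and $h$,*

$$
|(y,\mathcal N(h))|\lesssim\|y\|_{\mathcal C^{-1/2-\delta}}\,\mathcal V(h)^{1/2}\,\|h\|_{H^{1/2+2\delta}}.
$$

*Proof.* Only finitely many $\hat V(n)$ are negative, and $|\widehat{h^2}(n)|^2\le\|h\|_2^4\lesssim\mathcal V(h)$. Hence $\sum_n|\hat V(n)||\widehat{h^2}(n)|^2\lesssim\mathcal V(h)$. By Parseval's identity, every translate $h'=h(\cdot+\zeta)$ satisfies

$$
\|V*h'^2\|_2^2+\int(V*h^2)h'^2\lesssim\mathcal V(h).
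$$

Also $(V*|h|)^2\le\|V\|_1\,V*h^2$. Cauchy–Schwarz now gives

$$
\|\mathcal N(h')-\mathcal N(h)\|_1\le\int\Big(V*h'^2+(V*|h|)\,|h'+h|\Big)|h'-h|\lesssim\mathcal V(h)^{1/2}\|h'-h\|_2 ,
$$

and likewise $\|\mathcal N(h)\|_1\lesssim\mathcal V(h)^{1/2}\|h\|_2$. With $s=\frac12+2\delta$, we have $\|h'-h\|_2\lesssim|\zeta|^s\|h\|_{H^s}$. Thus $\|\mathcal N(h)\|_{B^s_{1,\infty}}\lesssim\mathcal V(h)^{1/2}\|h\|_{H^s}$. The space $B^s_{1,\infty}$ pairs boundedly with $\mathcal C^{-1/2-\delta}$, which proves the lemma. ∎

### Scales

For $j\ge0$, let $E_j\subset L^2$ be the space of real trigonometric polynomials with frequencies $2^j\le\langle n\rangle<2^{j+1}$. Let $\Pi_j$ be the orthogonal projection onto $E_j$. Note that $\|f\|_{\mathcal C^s}\lesssim\sup_j2^{js}\|\Pi_jf\|_\infty$.

Let $B$ start at $0$ and move, during $[j,j+1]$, as a standard Brownian motion in $E_j$ with respect to a filtration $(\mathcal F_t)$. Put $J=\langle\nabla\rangle^{-1}$ and $W=JB$. Then $W_\infty\sim\mathfrak g$ and $W_j=\Pi_{<j}W_\infty$.

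A *drift* is a progressively measurable process $u$ such that $u_t\in E_j$ for $t\in[j,j+1)$, $u$ vanishes after a deterministic time, and $\|u\|^2:=\int\|u_t\|_2^2\,dt<\infty$. Set $I_t(u)=\int_0^tJu_s\,ds$. By orthogonality and Cauchy–Schwarz,

$$
\|I_t(u)\|_{H^1}\le\|u\|. \tag{2}
$$

### Stochastic objects

We usually suppress $N$ from the notation. Put $Y_t=P_NW_t$ and $\Gamma_t=3\,\mathbb E\,\mathcal N(Y_t,Y_t,\cdot)$, so that $\Gamma_\infty=\Gamma$. The Wick-ordered energy, its gradient, and its Hessian at $Y_t$ are

$$
U_t(f)=\mathcal V(f)-\tfrac12(\Gamma_tf,f)+\mathbb E\mathcal V(Y_t),\qquad F_t(f)=\mathcal N(f)-\Gamma_tf,\qquad A_t=3\mathcal N(Y_t,Y_t,\cdot)-\Gamma_t .
$$

For $t\in[j,j+1)$, define

$$
Q_t[\phi]=J\Pi_jP_NF_t(P_N\phi),\qquad Q_t=Q_t[W_t],\qquad Z_t=P_NI_t(Q).
$$

The Wick polynomials $F_t(Y_t)$ and $U_t(Y_t)$ are martingales, and Itô's formula gives $dU_t(Y_t)=(Q_t,dB_t)$. The symbols $Y,Z,A,U,F$ without a subscript refer to $t=\infty$.

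**Convention.** The letter $K$ denotes a nonnegative function of $W$ that may change from line to line. It may depend on $N$ and on time and scale indices, but each of its moments is bounded uniformly in them. It never depends on a drift. Products of such variables are again of this type, and so are sums or integrals against summable weights. The moments of $K_\eta$ may also depend on $\eta$.

## 3. Gaussian estimates

**Lemma 2.**

(i) *For finite $t$, we have $\|Y_t\|_\infty\le K2^{(1/2+\delta)t}$ and $\mathbb E\|Q_t\|_2^2\lesssim2^{(1-2\alpha)t}$.*

(ii) *For $0\le t\le\infty$,*

$$
\|Y_t\|_{\mathcal C^{-1/2-\delta}}+\|Z_t\|_{\mathcal C^{1/2+3\delta}}+\|A_t\|_{H^{1-\delta}\to H^{-1+\delta}}+\|A_tZ_t\|_{H^{-1+\delta}}\le K .
$$

(iii) *As $N\to\infty$, the objects $Y,Z,A,AZ$ converge in these norms, in $L^p(\Omega)$ for every finite $p$.*

(iv) *The number $c_j=\mathbb E\int_0^j\|Q_t\|_2^2\,dt$ is the same for all $N\ge2^{j+2}$. If $\beta\le\frac12$, then $c_j\to\infty$.*

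*Proof.* We use three standard facts. First,

$$
\sum_m\langle m\rangle^{-s}\langle n-m\rangle^{-s'}\lesssim\langle n\rangle^{3-s-s'}\qquad\text{if } s,s'<3<s+s'. \tag{3}
$$

Second, suppose $\xi=\sum_{\mathbf k}\xi_{\mathbf k}$, where $\xi_{\mathbf k}$ is a sum or integral of Wick products $:\!\hat Y_{t_1}(k_1)\cdots\hat Y_{t_d}(k_d)\!:$ with total absolute weight at most $c(\mathbf k)$. Two such terms are orthogonal unless their frequencies agree up to a permutation. Therefore

$$
\mathbb E|\xi|^2\lesssim_d\sum_{\mathbf k}c(\mathbf k)^2\prod_i\langle k_i\rangle^{-2}. \tag{4}
$$

Third, hypercontractivity bounds all moments of a Hilbert-valued chaos of order at most $d$ by its second moment. If such a chaos $\xi$ is a stationary field with frequencies $\langle n\rangle<2^{j+1}$, hypercontractivity and Bernstein's inequality give

$$
(\mathbb E\|\xi\|_\infty^p)^{1/p}\le Cp^{d/2}2^{3j/p}(\mathbb E\|\xi\|_2^2)^{1/2},\qquad p\ge2. \tag{5}
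$$

**The fields $Y$, $Q$ and $Z$.** The $n$th Fourier coefficient of $F_t(Y_t)$ is

$$
\sum_{k+l+m=n}v(k,l,m):\!\hat Y_t(k)\hat Y_t(l)\hat Y_t(m)\!:.
$$

By (4), symmetry and (3), its second moment is at most a constant times

$$
\sum_{k+l+m=n}\frac{v(k,l,m)^2}{\langle k\rangle^2\langle l\rangle^2\langle m\rangle^2}\lesssim\sum_m\langle m\rangle^{-2}\langle n-m\rangle^{-1-2\alpha}\lesssim\langle n\rangle^{-2\alpha}. \tag{6}
$$

This gives the bound on $Q_t$, and also $\mathbb E\|\Pi_jZ_t\|_2^2\lesssim2^{-(1+2\alpha)j}$. Clearly $\mathbb E\|\Pi_jY_t\|_2^2\lesssim2^j$. Now (5), with $p$ large, gives all the stated bounds on $Y_t$ and $Z_t$.

**A counting estimate.** We claim that for $L\ge1$,

$$
\Sigma_L(n,m):=\sum_{\substack{k+l=n-m\\ \max(\langle k\rangle,\langle l\rangle)\ge L}}\frac{v(k,l,m)^2}{\langle k\rangle^2\langle l\rangle^2}\lesssim\frac{\langle n-m\rangle^{-2\theta}}{L+\langle n-m\rangle}. \tag{7}
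$$

By symmetry, consider the terms with $\langle k\rangle\le\langle l\rangle\sim L'$, where $L'\gtrsim L+\langle n-m\rangle$ is dyadic. We have

$$
v(k,l,m)^2\lesssim\langle n-m\rangle^{-2\theta}+\langle k+m\rangle^{-2\theta}+\langle k-n\rangle^{-2\theta}.
$$

The sum of $\langle k\rangle^{-2}$ over $\langle k\rangle\lesssim L'$ is $O(L')$. By Hölder's inequality, the sum of $\langle k\rangle^{-2}\langle k+k_0\rangle^{-2\theta}$ over the same range is $O(L'^{\,1-2\theta})$, uniformly in $k_0$. These terms therefore contribute $O(\langle n-m\rangle^{-2\theta}/L')$. Summing over $L'$ proves (7).

**The operator $A$.** Its Fourier matrix is

$$
A_t(n,m)=3\sum_{k+l=n-m}v(k,l,m):\!\hat Y_t(k)\hat Y_t(l)\!:.
$$

Fix $i,j\ge0$ and put $\Lambda=2^{i+j}$. Choose an integer $\tau\ge0$ with $2^\tau\sim\Lambda^{1-4\delta}$. Since $V\in L^1$, the definition of $A_t$ gives

$$
\|A_{t\wedge\tau}\|_{L^2\to L^2}\lesssim\|Y_{t\wedge\tau}\|_\infty^2+\mathbb E\|Y_{t\wedge\tau}\|_\infty^2\le K2^{(1+2\delta)\tau}\le K\Lambda^{1-2\delta}.
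$$

The difference $A_t-A_{t\wedge\tau}$ contains only terms with $\max(\langle k\rangle,\langle l\rangle)\ge2^\tau$. By (4) and (7), its Hilbert–Schmidt norm satisfies

$$
\mathbb E\|\Pi_i(A_t-A_{t\wedge\tau})\Pi_j\|_{\rm HS}^2\lesssim2^{-\tau}\sum_{\langle n\rangle\sim2^i,\ \langle m\rangle\sim2^j}\langle n-m\rangle^{-2\theta}\lesssim2^{-\tau}\Lambda^{3-\theta}\sim\Lambda^{2-8\delta}.
$$

Hence $\|\Pi_iA_t\Pi_j\|_{L^2\to L^2}\le K\Lambda^{1-2\delta}$. Multiplying by $\Lambda^{-1+\delta}$ and summing over $i,j$ gives the bound on $A_t$.

**The field $AZ$.** Its $n$th coefficient is $\sum_mA_t(n,m)\hat Z_t(m)$. Here $\hat Z_t(m)$ is an integral over $s$, with total weight at most $\langle m\rangle^{-2}$, of

$$
\sum_{p_1+p_2+p_3=m}v(p_1,p_2,p_3):\!\hat Y_s(p_1)\hat Y_s(p_2)\hat Y_s(p_3)\!:.
$$

Wick's formula expands the product into terms with zero, one or two contractions. A contraction pairs two frequencies $l,-l$ and contributes a factor of at most $\langle l\rangle^{-2}$. We estimate the second moment of each type of term by (4).

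- *No contraction.* By (6), (7) and (3), the second moment is
$$
\lesssim\sum_m\Sigma_1(n,m)\langle m\rangle^{-4}\lesssim\sum_m\langle n-m\rangle^{-1-2\theta}\langle m\rangle^{-3+\theta}\lesssim\langle n\rangle^{-1-\theta}.
$$

- *One contraction,* say $p_3=-l$. The remaining frequencies satisfy $k+p_1+p_2=n$. Their weight is $\lesssim\sum_l\langle l\rangle^{-2}\langle n-k-l\rangle^{-2}\lesssim\langle n-k\rangle^{-1}$. After summing over $p_1,p_2$, the second moment is $\lesssim\sum_k\langle k\rangle^{-2}\langle n-k\rangle^{-3}\lesssim\langle n\rangle^{-3/2}$.

- *Two contractions,* say $(p_1,p_2,p_3)=(n,-k,-l)$. Since $v(n,-k,-l)=v(k,l,m)$, the weight is $\lesssim\sum_m\Sigma_1(n,m)\langle m\rangle^{-2}\lesssim1$. The second moment is $\lesssim\langle n\rangle^{-2}$.

Thus $\mathbb E\|A_tZ_t\|_{H^{-1+\delta}}^2\lesssim\sum_n\langle n\rangle^{-3-\theta+2\delta}\lesssim1$. This completes the proof of (ii).

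**Convergence.** Each norm in (ii) was bounded by a sum over modes or dyadic blocks, with tails that are small in $L^p(\Omega)$ uniformly in $N$. So it suffices to show that each Fourier coefficient and each matrix entry converges in $L^2(\Omega)$. In their Wick expansions, $N$ enters only through factors $\rho_N(\cdot)\in[0,1]$, which tend to $1$. Dominated convergence in the sums above proves (iii).

**The lower bound.** If $N\ge2^{j+2}$, then $P_N\Pi_{<j}=\Pi_{<j}$, so $Q_t$ does not depend on $N$ for $t<j$. By Itô's isometry and Wick's formula,

$$
c_j=\mathbb E\,U_j(W_j)^2=\frac{4!}{16}\sum_{k+l+m+n=0}\frac{v(k,l,m)^2}{\langle k\rangle^2\langle l\rangle^2\langle m\rangle^2\langle n\rangle^2},
$$

where all four frequencies satisfy $\langle\cdot\rangle<2^j$. For each large dyadic $L\le2^{j-2}$, take $k,l,m$ within distance $L/10$ of $Le_1,Le_2,Le_3$. By (1), these terms contribute $\gtrsim L^{9-8-2\beta}$. Summing over $L$ proves (iv). ∎

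## 4. The entropy inequality

Let $\mathbb P$ be the law of the path $W$, and let $X$ be the canonical path. Define

$$
d\mathbb G_N\propto e^{-U(P_NX_\infty)}\,d\mathbb P ,
$$

so that $X_\infty\sim\mu_N$ under $\mathbb G_N$. Call a probability measure $\mathbb Q$ *admissible* if it has a bounded $\mathbb P$-density that depends only on the path up to a finite time. The measure $\mathbb G_N$ is admissible, because $\mathcal V(f)\gtrsim\|f\|_2^4$ and $P_N$ has finite rank.

Write $H(\mathbb Q\,|\,\mathbb P)=\mathbb E_{\mathbb Q}\log(d\mathbb Q/d\mathbb P)$. We use two classical consequences of Girsanov's theorem; see [11, Proposition 1, Theorem 2 and its proof]. Only finite-dimensional Brownian motions are involved.

**(F1)** For any drift $u$, we have $H(\operatorname{Law}(W+I(u))\,|\,\mathbb P)\le\frac12\mathbb E\|u\|^2$.

**(F2)** (Föllmer.) Under an admissible $\mathbb Q$, one can write $X=W+I(u)$. Here $W=JB$ is as in §2 for the canonical filtration, $u$ is a drift with $\mathbb E_{\mathbb Q}\|u\|^2<\infty$, and for $t\le\infty$,

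$$
\log\frac{d\mathbb Q}{d\mathbb P}\Big|_{\mathcal F_t}=\int_0^t(u_s,dB_s)+\frac12\int_0^t\|u_s\|_2^2\,ds .
$$

In particular, the relative entropy on $\mathcal F_t$ equals $\frac12\mathbb E_{\mathbb Q}\int_0^t\|u_s\|_2^2\,ds$.

In the setting of (F2), we call $w=u+Q$ the *reduced drift* of $\mathbb Q$. All objects from §2 are built from $W$, whose law is always $\mathbb P$, so Lemma 2 applies to them. Since $I_\infty(u)=X_T-W_T$ for some finite $T$, the variable $I_\infty(w)$ has moments of all orders.

For $g\in H^1$, put $f=P_Ng$ and $h=f-Z$, and define

$$
\Psi_N(g)=\tfrac12(Af,f)-(AZ,f)+(Y,\mathcal N(h))+\mathcal V(h).
$$

For a drift $w$, set

$$
\Phi_N(w)=\mathbb E\big[\tfrac12\|w\|^2+\Psi_N(I_\infty(w))\big].
$$

**Proposition 3.** *There are constants $m_N$ with the following property. If $\mathbb E\|w\|^2<\infty$ and $I_\infty(w)$ has moments of all orders, then*

$$
H\big(\operatorname{Law}(W+I(w-Q))\,\big|\,\mathbb G_N\big)\le\Phi_N(w)-m_N, \tag{8}
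$$

*with equality for reduced drifts. If $\mathbb Q\le a^{-1}\mathbb G_N$ is admissible, then its reduced drift satisfies, for every $0<\eta<\frac12$,*

$$
(\tfrac12-\eta)\,\mathbb E_{\mathbb Q}\|w\|^2\le\log(1/a)+C_\eta . \tag{9}
$$

*Proof.* Let $u=w-Q$ and $g=I_\infty(w)$, so that $h=P_NI_\infty(u)$. By (F1), the left side of (8) is at most $\mathbb E[\frac12\|u\|^2+U(Y+h)]$ plus a normalization constant. By (F2), equality holds for reduced drifts. Taylor's formula gives

$$
U(Y+h)=U(Y)+(F(Y),h)+\tfrac12(AZ,Z)+\Psi_N(g).
$$

Since $F_t(Y_t)$ is a martingale, $\mathbb E(F(Y),h)=\mathbb E\int(Q_t,u_t)\,dt$. Moreover,

$$
\tfrac12\|u\|^2+\int(Q_t,u_t)\,dt=\tfrac12\|w\|^2-\tfrac12\|Q\|^2.
$$

Collecting the expectations that do not involve $w$ into $-m_N$ proves (8). Taking $w=0$ in (8) gives $m_N\le\Phi_N(0)\le C$, by Lemmas 1 and 2.

The same lemmas, Young's inequality and interpolation give

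$$
\Psi_N(g)\ge\tfrac12\mathcal V(h)-K\big(1+\|f\|_{H^{1-\delta}}^2\big)\ge\tfrac12\mathcal V(h)-\eta\|f\|_{H^1}^2-K_\eta\big(1+\|f\|_2^2\big).
$$

Since $\|f\|_2^2\lesssim K+\mathcal V(h)^{1/2}$, it follows that $\Psi_N(g)\ge-\eta\|g\|_{H^1}^2-K_\eta$. Now (9) follows from (2), equality in (8), and $H(\mathbb Q\,|\,\mathbb G_N)\le\log(1/a)$. ∎

## 5. The reference measure: proof of (a)

Suppose first that $\beta\le\frac12$. Consider the compact convex set

$$
D_j=\{g\in E_j:\ \|Jg\|_\infty\le(j+1)^22^{-\gamma j}\}.
$$

Let $\pi_j:E_j\to D_j$ be the nearest-point projection in $L^2$, which is $1$-Lipschitz. For $t\in[j,j+1)$, define

$$
b_t[\phi]=\pi_j\big(Q_t[\phi]\big).
$$

If $\beta>\frac12$, set $b=0$ instead.

For each $N$, the map $b$ is bounded and locally Lipschitz in $\phi$. It involves finitely many modes and vanishes for large $t$. So the equation

$$
X_t=W_t-\int_0^tJ\,b_s[X_s]\,ds
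$$

has a unique global solution, path by path. Let $\mathbb V_N$ be its law, and put $G=W_\infty$ and $R_N=X_\infty-W_\infty$. By construction,

$$
\|\Pi_jR_N\|_\infty\le(j+1)^22^{-\gamma j}.
$$

Hence $\|R_N\|_{\mathcal C^{\gamma-\kappa}}\le C_\kappa$.

**Lemma 4.** *Let $w$ be any drift and let $X=W+I(w-Q)$. For every $\eta>0$,*

$$
\|b[X]-Q\|\le\eta\|w\|+K_\eta .
$$

*Proof.* If $\beta>\frac12$, then $\|Q\|\le K$ by Lemma 2(i) and hypercontractivity. So assume $\beta\le\frac12$. Let $t\in[j,j+1)$, $L=2^j$ and $r=1+\|w\|$.

We first compare $b_t[W_t]$ with $Q_t$. Lemma 2(i) gives $\mathbb E\|JQ_t\|_2^2\lesssim2^{-2\gamma j}$. By (5) with $p=j+2$ and Markov's inequality, the event $Q_t\notin D_j$ has probability at most $(C/\sqrt{j+1})^{j+2}$. This decays faster than every power of $L$. Therefore

$$
\|b_t[W_t]-Q_t\|_2\le\|Q_t\|_2\,\mathbf 1_{\{Q_t\notin D_j\}}\le KL^{-1}.
$$

It remains to bound $d_t=\|b_t[X_t]-b_t[W_t]\|_2$. Both terms lie in $D_j$, so

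$$
d_t\lesssim(j+1)^2L^{1/2-\beta}\lesssim L^{1/2-3\delta}. \tag{10}
$$

For a second bound, write $P_NX_t=Y_t+h$ with $h=P_NI_t(w)-Z_t$. Then

$$
F_t(Y_t+h)-F_t(Y_t)=A_th+3\mathcal N(Y_t,h,h)+\mathcal N(h).
$$

Lemma 2, (2) and Sobolev's inequality give $\|A_th\|_{H^{-1+\delta}}+\|h\|_6\le Kr$. The map $\mathcal N$ is bounded from $(L^6)^3$ to $L^2$, and $\pi_j$ is $1$-Lipschitz. Hence

$$
d_t\le K\big(L^{-\delta}r+L^{-1/2+\delta}r^2+L^{-1}r^3\big). \tag{11}
$$

Use (10) if $r\ge L^{1/2-2\delta}$, and (11) otherwise. In both cases $d_t\le KrL^{-\delta}$. Taking a geometric mean of this bound and (10), we obtain

$$
d_t\le K(rL^{-\delta})^{1-\delta}L^{\delta/2}\le Kr^{1-\delta}L^{-\delta/4}.
$$

Squaring and integrating in $t$ gives $\|b[X]-Q\|\le Kr^{1-\delta}$. Young's inequality finishes the proof. ∎

Now let $\mathbb Q$ be admissible, with $u$ and $w$ as in §4. Put

$$
z=u+b[X]=w+(b[X]-Q).
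$$

Girsanov's formula for $d\mathbb V_N/d\mathbb P$ and (F2) give, $\mathbb Q$-almost surely,

$$
\log\frac{d\mathbb Q}{d\mathbb V_N}=\int(z_t,dB_t)+\frac12\|z\|^2 . \tag{12}
$$

Let $\mathcal E$ be an event depending on the path up to a finite time, with $a=\mathbb G_N(\mathcal E)>0$. Take $\mathbb Q=\mathbb G_N(\,\cdot\mid\mathcal E)$. Jensen's inequality, (12), Lemma 4 and (9) give, in turn,

$$
\log\frac1{\mathbb V_N(\mathcal E)}\le H(\mathbb Q\,|\,\mathbb V_N)=\tfrac12\mathbb E_{\mathbb Q}\|z\|^2\le(\tfrac12+\eta)\mathbb E_{\mathbb Q}\|w\|^2+C_\eta\le\frac{1+2\eta}{1-2\eta}\log\frac1a+C'_\eta .
$$

Choose $\eta$ so that $\frac{1-2\eta}{1+2\eta}=1-\frac1q$. Then

$$
\mathbb G_N(\mathcal E)\le C_q\,\mathbb V_N(\mathcal E)^{1-1/q}. \tag{13}
$$

By the monotone class theorem, (13) holds for all events. Taking $\mathcal E=\{X_\infty\in S\}$ proves (a). ∎

## 6. Convergence: proof of (b)

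The measures $\nu_N$ are tight, because $G$ and $R_N$ are bounded in probability in $\mathcal C^{-1/2-\kappa/2}$, which embeds compactly in $\mathcal C^{-1/2-\kappa}$. By (a), the measures $\mu_N$ are tight. Let $\mu_N^j$ be the image of $\mu_N$ under $\Pi_{<j}$. It now suffices to prove:

$$
\text{for each }j,\text{ the sequence }(\mu_N^j)_N\text{ is Cauchy in total variation.} \tag{14}
$$

**Moments of the reduced drift.** Let $w^N$ be the reduced drift of $\mathbb G_N$ itself, and let $\mathcal D=d\mathbb G_N/d\mathbb V_N$. We have $\mathbb V_N(\mathcal D>\lambda)\le\lambda^{-1}\mathbb G_N(\mathcal D>\lambda)$. So (13) with $q=2$ gives $\mathbb G_N(\mathcal D>\lambda)\le C/\lambda$. By (12),

$$
e^{\|z\|^2/8}=\mathcal D^{1/2}\exp\Big(-\tfrac12\int(z_t,dB_t)-\tfrac18\|z\|^2\Big).
$$

The first factor has bounded $\mathbb G_N$-expectation. The second is a stochastic exponential, so its expectation is at most $1$. By Cauchy–Schwarz, $\mathbb E_{\mathbb G_N}e^{\|z\|^2/16}\le C$. Lemma 4 gives $\|w^N\|\le2\|z\|+K$. Thus every moment of $\|w^N\|$ is bounded uniformly in $N$.

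**Comparison of two cutoffs.** By Lemma 1 and polarization, $(y,\mathcal N(h_1,h_2,h_3))$ is a bounded multilinear form for $y\in\mathcal C^{-1/2-\delta}$ and $h_i\in L^4\cap H^{1/2+2\delta}$. The last space contains both $H^{1-\delta}$ and $\mathcal C^{1/2+3\delta}$.

Hence $\Psi_N(g)$ is a fixed sum of bounded multilinear forms in the four objects of Lemma 2(ii) and in $P_Ng\in H^{1-\delta}$. Its degree in $P_Ng$ is four. We also have

$$
\|(P_N-P_M)g\|_{H^{1-\delta}}\lesssim\min(N,M)^{-\delta}\|g\|_{H^1}.
$$

So Lemma 2(iii) implies

$$
\sup_{g\in H^1}\frac{|\Psi_N(g)-\Psi_M(g)|}{(1+\|g\|_{H^1})^4}\longrightarrow0\quad\text{in }L^2(\Omega)\quad\text{as }N,M\to\infty.
$$

By the moment bounds, there are numbers $\varepsilon=\varepsilon_{N,M}\to0$ such that $|\Phi_N(w)-\Phi_M(w)|\le\varepsilon$ for both $w=w^N$ and $w=w^M$, each on its own probability space. Proposition 3 gives

$$
m_N\le\Phi_N(w^M)\le\Phi_M(w^M)+\varepsilon=m_M+\varepsilon .
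$$

Now work under $\mathbb G_N$, where $X=W+I(w^N-Q^N)$. Put $X'=W+I(w^N-Q^M)$. By (8),

$$
H(\operatorname{Law}X'\,|\,\mathbb G_M)\le\Phi_M(w^N)-m_M\le m_N+\varepsilon-m_M\le2\varepsilon .
$$

If $N,M\ge2^{j+2}$, then $Q^N=Q^M$ on $[0,j)$, so $X'_j=X_j\sim\mu_N^j$. Pinsker's inequality $d_{\rm TV}\le\sqrt{H/2}$ yields

$$
d_{\rm TV}(\mu_N^j,\mu_M^j)\le\sqrt{\varepsilon_{N,M}} .
$$

This proves (14), and hence (b). ∎

## 7. Singularity: proof of (c)

If $\beta>\frac12$, part (a) gives $\mu_N(S)\le C\,\mathfrak g(S)^{1/2}$. By (14), the same bound holds for $\mu_\infty$ on cylinder sets, and hence on all Borel sets. Thus $\mu_\infty\ll\mathfrak g$.

Let $\beta\le\frac12$, and suppose that $\mu_\infty$ and $\mathfrak g$ are not mutually singular. Then

$$
2a:=1-d_{\rm TV}(\mu_\infty,\mathfrak g)>0 .
$$

Fix $j$, and let $\mathfrak g^j$ be the image of $\mathfrak g$ under $\Pi_{<j}$. By (14), we can choose $N\ge2^{j+2}$ such that the density $p=d\mu_N^j/d\mathfrak g^j$ satisfies

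$$
\int\min(1,p)\,d\mathfrak g^j=1-d_{\rm TV}(\mu_N^j,\mathfrak g^j)\ge a .
$$

Under $\mathbb P$, the increment $X_\infty-X_j$ is independent of $\mathcal F_j$. So the $\mathbb P$-density of $\mathbb G_N$ on $\mathcal F_j$ is $p(X_j)$. Define an admissible probability measure by

$$
d\mathbb Q\propto\min\big(1,\,1/p(X_j)\big)\,d\mathbb G_N .
$$

Then $\mathbb Q\le a^{-1}\mathbb G_N$, and $\mathbb Q\le a^{-1}\mathbb P$ on $\mathcal F_j$. By (9) and (F2), respectively,

$$
\mathbb E_{\mathbb Q}\|w\|^2\le4\log(1/a)+C,\qquad \mathbb E_{\mathbb Q}\int_0^j\|u_t\|_2^2\,dt\le2\log(1/a).
$$

Since $Q=w-u$, we conclude that

$$
c_j=\mathbb E_{\mathbb Q}\int_0^j\|Q_t\|_2^2\,dt\le12\log(1/a)+C
$$

for every $j$. This contradicts Lemma 2(iv), and the theorem is proved. ∎
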